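\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{st}{Statement}
\begin{document}
\begin{center}
{\bf\Large Regular Bremsstrahlung Response of Semibounded\\[2pt]
Magnetoactive Plasma to a Gravitational Wave}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The full nonlinear equations of relativistic magnetohydrodynamics are studied for
a strongly magnetized anisotropic plasma which fills a half-space and is crossed by
a plane gravitational wave with $e_+$ polarization. The solution is proved to be
smooth at all distances during the whole compression half-period, even far above
the threshold of the gravimagnetic shock wave. The height, shape and duration of
the bremsstrahlung pulse are found in closed form with error bounds. Far above the
threshold, a true shock is shown to form in the next half-period. The absorption
of the wave is determined in the short-wave approximation.
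\end{abstract}

\section{Introduction}
An exact solution of the equations of relativistic magnetohydrodynamics (RMHD) in
the field of a plane gravitational wave (PGW) was found by Ignatyev in paper
\cite{I95}. It was extended to anisotropic pressure in \cite{IG} and to two
polarizations in \cite{AI}. This solution depends on the retarded time only. When
the product of the wave amplitude and the plasma magnetization exceeds a
threshold, the magnetic field and the Lorentz factor become infinite at a finite
phase. The singularity was named the {\it gravimagnetic shock wave} (GMSW) and was
proposed as a source of the giant pulses of pulsars \cite{I97}.

In paper \cite{IA} Ignatyev and Agathonov computed the accompanying magnetic
bremsstrahlung. They cut the singularity off by a model {\it energobalance
equation} and integrated it numerically. They obtained a pulse with the plateau
\begin{equation}\label{plateau}
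H^2/H_0^2\approx\sqrt{1+\xi^{-2}\sin^2s},
\end{equation}
where $s$ is the wave phase and $\xi$ is defined in (\ref{par}) below. This pulse
ends with a reversal of the plasma at $s=\pi/2$, lasts $1/8$ of the period and
takes nearly all the energy of the wave.

Brodin, Marklund and Servin \cite{BMS} argued instead that the divergence should
disappear in a boundary value problem. Above the threshold they set the plasma
density to zero and obtained the linear growth with distance of the Gertsenshtein
effect \cite{G}. Ignatyev and Chepkunova \cite{IC} considered a semibounded
plasma. They found the same growth to lowest order in the inverse magnetization
and wrote down an approximate one-way equation, but did not solve the nonlinear
boundary problem. A one-way equation coupled to the PGW was derived in \cite{KBB}
and studied there for small amplitudes. The steepening of free fast waves into
shocks was treated in \cite{FB}, \cite{Bel}.

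Thus linear growth was expected. To our knowledge, however, the response has not
been derived from the RMHD equations with a controlled error, and it was not known
whether the compression contains a shock. There are three difficulties:
\begin{enumerate}
\item The perturbation of the field is unbounded as the distance grows.
\item The expansion in the inverse magnetization is not uniform. Ahead of the GMSW
front the plasma inertia is essential at every distance.
\item The PGW also excites a backward fast wave, which is compressive and might
break.
\end{enumerate}

This paper solves the problem for a half-space. Statements 1--4 concern the
unreduced RMHD equations in a given exact PGW metric, and their error bounds are
uniform in the distance and in the excess over the threshold. Statement 5 concerns
the back influence of the plasma and is proved for the approximate system of
\cite{KBB}. The speed of light and Newton's constant are set equal to one.

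\section{Gravimagnetic shock waves in a half-space}

Let us put $x=x^1$, $\tau=t-x$, $\zeta=t+x$ and take the vacuum PGW metric
\begin{equation}\label{metric}
ds^2=d\tau\,d\zeta-a_2^2(dx^2)^2-a_3^2(dx^3)^2,\qquad
a_{2,3}=Le^{\pm\beta},\qquad L''+\beta'^2L=0 .
\end{equation}
Here $\beta$ and $L$ depend on $\tau$. We assume that $\beta=0$, $L=1$ for
$\tau\le0$, that $\beta$ is of class $C^2$ for $\tau\ge0$, and that
$\beta(0)=\beta'(0)=0$.

The plasma fills the region $x\ge0$. For $\tau\le0$ it is homogeneous and at rest,
and the magnetic field $H_0$ is directed along $Ox^2$. The plane $x=0$ is a rigid
conducting wall, which models the surface of the star emitting the PGW. The
equation of state is that of \cite{IA}:
\[
p_\parallel=k_\parallel\varepsilon,\quad p_\perp=k_\perp\varepsilon,\qquad
k_\parallel,k_\perp\ge0,\quad k_\parallel+2k_\perp\le1 .
\]

The plasma moves along $Ox^1$ with velocity $\tanh\eta$, and $\eta=0$ on the wall.
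The comoving time and space derivatives are
\[
D=e^{-\eta}\partial_\tau+e^{\eta}\partial_\zeta,\qquad
N=-e^{-\eta}\partial_\tau+e^{\eta}\partial_\zeta .
\]
In the comoving frame the total energy-momentum tensor is
${\rm diag}({\sf e},\Pi,\Pi_\parallel,\Pi)$, where
${\sf e}=\varepsilon+H^2/8\pi$, $\Pi=p_\perp+H^2/8\pi$,
$\Pi_\parallel=p_\parallel-H^2/8\pi$. The freezing-in condition and the
conservation laws read
\begin{gather}
D\ln(Ha_3)+N\eta=0,\label{frozen}\\
D{\sf e}+({\sf e}+\Pi)(N\eta+D\ln a_3)+({\sf e}+\Pi_\parallel)D\ln a_2=0,
\label{energy}\\
({\sf e}+\Pi)D\eta+N\Pi+(\Pi-\Pi_\parallel)N\ln a_2=0 .\label{mom}
\end{gather}
Eqs.~(\ref{frozen}), (\ref{energy}) and the conservation of particles give
\begin{equation}\label{eps}
\varepsilon=\varepsilon_0(H/H_0)^{1+k_\perp}a_2^{-1-k_\parallel},\qquad
n=n_0H/(H_0a_2).
\end{equation}

Let us introduce the constants
\[
\alpha^2=\frac{H_0^2}{4\pi(1+k_\perp)\varepsilon_0},\qquad
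\nu=\frac{1-k_\perp}{2}\in\Bigl[\frac14,\frac12\Bigr],\qquad
\mu=\frac{1+k_\parallel}{1-k_\perp}\in[1,2],
\]
the function $f=\mu\beta+(\mu-1)\ln L$, and the variables
\[
y=\ln\frac{Ha_2^\mu}{H_0},\qquad
\theta=\frac{4\pi(\varepsilon+p_\perp)}{H^2}=\alpha^{-2}e^{-2\nu y},\qquad
c^2=\frac{1+k_\perp\theta}{1+\theta}.
\]
Here $c$ is the speed of fast waves. By (\ref{eps}), Eq.~(\ref{mom}) becomes
\[
(1+\theta)D\eta+(1+k_\perp\theta)N\ln H+(1-k_\parallel\theta)N\ln a_2=0 .
\]
Now $k_\parallel+\mu k_\perp=\mu-1$, $(\mu-1)\ln a_2=f-\beta$, and $N=-D$ on
functions of $\tau$. Hence this equation and (\ref{frozen}) reduce to
\begin{equation}\label{two}
D\hat\eta+c^2Ny=0,\qquad Dy+N\hat\eta=2D\beta,\qquad \hat\eta=\eta+f-\beta .
\end{equation}
We put
\[
R=\int_0^yc\,dy,\qquad \Gamma=\frac{1+c}{1-c},\qquad r_\pm=\eta+f\pm R .
\]
Adding the second equation (\ref{two}), multiplied by $\pm c$, to the first, we
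obtain the {\it exact} characteristic form of the RMHD equations:
\begin{equation}\label{R}
d_\pm r_\pm=\Gamma^{\pm1}\beta',\qquad
d_\pm=\partial_\tau+\lambda_\pm\partial_\zeta,\qquad
\lambda_\pm=e^{2\eta}\Gamma^{\pm1},
\end{equation}
\begin{equation}\label{data}
r_\pm=0\quad(\tau=0),\qquad r_++r_-=2f\quad(\zeta=\tau).
\end{equation}
The two families of characteristics will be denoted by $C_\pm$. With $U=e^{r_+}$
and $\chi=e^{r_--2f}$ the physical quantities are
\begin{equation}\label{phys}
e^{2\eta}=\chi U,\qquad \frac{H^2}{H_0^2}=\frac{\chi U}{L^2}\,e^{2(y-R-r_-)} .
\end{equation}
From $1-c^2=2\nu\theta/(1+\theta)$ and $d\theta/dy=-2\nu\theta$ it follows that
\begin{equation}\label{id}
\Gamma=\frac{(1+c)^2(1+\theta)}{2\nu\theta},\qquad
\frac{d\ln\Gamma}{dR}=2\Lambda,\quad\Lambda=\frac{\nu}{1+k_\perp\theta},\qquad
|y-R|\le|\theta-\alpha^{-2}| .
\end{equation}

The solution of (\ref{two}) which does not depend on $\zeta$ is that of \cite{IG}.
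We call it {\it stationary}. In our variables it is
\begin{equation}\label{stat}
e^{-2\nu y}=e^{-2\beta}\Delta,\qquad r_-=y-R-\beta,\qquad
\Delta=1-\alpha^2(e^{2\beta}-1).
\end{equation}
The GMSW is the first zero $\tau_*$ of the governing function $\Delta$. If there
is no zero, we put $\tau_*=\infty$.

We work on an interval $0\le\tau\le T$ and put
\[
b=\max_{[0,T]}|\beta'|,\qquad h=bT,\qquad \delta=\alpha^{-2}+h .
\]
It is assumed throughout that $\delta\le\delta_0$, where $\delta_0$ is a
sufficiently small absolute constant. The constants $C$ and those in $O(\cdot)$
are absolute as well. {\it No restriction is placed on $\alpha^2h$ or on $bx$.}
From (\ref{metric}),
\begin{equation}\label{L}
L=1+O(h^2),\qquad -Chb\le L'/L\le0,\qquad f=O(h).
\end{equation}

Let us consider any $C^1$ solution in the domain
${\cal D}_Z=\{0\le\tau\le T,\ \tau\le\zeta\le Z\}$. We have $\lambda_\pm>0$
everywhere and $\lambda_-<1<\lambda_+$ on the wall. Therefore every $C_-$ starts
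at $\tau=0$, and every $C_+$ starts at $\tau=0$ or on the wall. Since $\Gamma>1$,
Eq.~(\ref{R}) gives $|r_-|\le h$, so that $\chi=1+O(h)$. By (\ref{data}), every
$C_+$ starts with a value $U_0=1+O(h)$.

As long as $\theta\le1$ on $C_+$, the relations (\ref{id}) give
\[
\theta=\alpha^{-2}U^{-\nu}e^{O(\theta+\delta)},\qquad
\Gamma=\frac{2}{\nu\theta}(1+O(\theta)).
\]
Hence $|d_+(\alpha^{-2}U^{-\nu})|\le C|\beta'|$, and so $\theta\le C\delta$
everywhere. Consequently,
\begin{equation}\label{Gam}
\Gamma=\frac{2\alpha^2}{\nu}U^\nu(1+O(\delta)),\qquad
\frac{H^2}{H_0^2}=U(1+O(\delta)),
\end{equation}
and along $C_+$
\begin{equation}\label{main}
dU=\chi^{-1}\beta'\,d\zeta,\qquad d(U^{-\nu})=-2\alpha^2(1+O(\delta))\,d\beta .
\end{equation}
The second relation (\ref{main}) bounds $U$ from below. The first one, together
with $b\zeta\le2bx+h$, gives
\begin{equation}\label{Ub}
U\le1+Ch+2(1+Ch)bx .
\end{equation}
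To pass from $U$ to $H$ we use (\ref{phys}). For $y\le0$ we have $y-R\le0$. For
$y\ge0$ we have $y-R\le\alpha^{-2}\min(1,y)$ and $y\le2R=\ln U+O(h)$. Thus:

\begin{st}
For any wave profile, a $C^1$ solution in ${\cal D}_Z$ remains in a compact set of
the domain of hyperbolicity, fixed by $Z$ and the parameters, and obeys
\begin{equation}\label{Hb}
H^2/H_0^2\le1+Ch+2(1+C\delta)\,bx .
\end{equation}
\end{st}

\section{Analysis of the compression phase}

Let us now suppose that $\beta'>0$ on $(0,T)$, and that $\beta'$ is nondecreasing
on $[0,T_1]$ and nonincreasing on $[T_1,T]$. We call this a {\it compression
phase}. The first half-period of the wave $\beta_0(1-\cos\omega\tau)$ of
\cite{IA} is an example. We shall show that the solution exists in every
${\cal D}_Z$.

We use the local theory of the mixed problem \cite{LY}. Consider a strictly
hyperbolic diagonal system with $C^1$ coefficients and $C^1$ data compatible to
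first order. Let the incoming invariant be given through the outgoing one on a
noncharacteristic boundary. Then a unique $C^1$ solution exists for a short time.
It continues as long as it stays in a compact set of the domain of hyperbolicity
and has bounded first derivatives. These derivatives obey the formally
differentiated equations along the characteristics.

Our data are compatible because $\beta'(0)=f'(0)=0$. No condition is needed at
$\zeta=Z$, where both families leave the domain. In view of Statement 1 it remains
to bound the derivatives. Following Lax \cite{Lax}, we do this with Riccati
equations along the characteristics.

\vskip4pt\noindent{\sl 1.}~{\it The two zones.}
Let $\zeta=\zeta_*(\tau)$ be the characteristic $C_+$ of the stationary solution
which leaves the point $\tau=\zeta=0$. On it
$\lambda_+\ge C^{-1}\alpha^2\Delta^{-1-1/\nu}$, and $\Delta$ vanishes at least
linearly at $\tau_*$. Hence $\zeta_*\to\infty$ as $\tau\to\tau_*$.

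Both backward characteristics from a point with $\zeta\ge\zeta_*(\tau)$ remain in
that region. By uniqueness, the solution there is the stationary one. We call this
region the {\it stationary zone}, and the rest of the domain the {\it wall zone}.

By (\ref{main}), $U$ is nondecreasing along $C_+$. Thus $U\ge1-Ch$ and
$\Gamma\ge\alpha^2/C$. In the wall zone $C_+$ starts at $x=0$, and
$\lambda_+$ is comparable to $\alpha^2U^{1+\nu}$. Therefore
$2x=\int(\lambda_+-1)d\tau\le CTU\Gamma$, and
\begin{equation}\label{key}
U\Gamma\ge C^{-1}(\alpha^2+x/T)\qquad\mbox{in the wall zone.}
\end{equation}
Along $C_-$, the bound (\ref{Ub}) gives
\[
|dx/d\tau|=\tfrac12|\lambda_--1|\le1+C\alpha^{-2}(1+bx)
\le C\alpha^{-2}(\alpha^2+x/T).
\]
Hence $\alpha^2+x/T$ changes along $C_-$ by at most a factor of $2$.

\vskip4pt\noindent{\sl 2.}~{\it Equations for the derivatives.}
Put $P=\partial_\zeta U$ and $Q=-\partial_\zeta r_-$. Both vanish in the
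stationary zone. We have $\partial_\zeta\ln\chi=-Q$ and
$\partial_\zeta\ln\Gamma=\Lambda(P/U+Q)$, with $0<\Lambda\le1/2$.
Differentiating (\ref{R}), we find
\begin{align}
d_+P&=\Gamma\bigl\{(1+\Lambda)(\beta'-\chi P)P
 +[(1-\Lambda)\chi P+\Lambda\beta']\,UQ\bigr\},\label{P}\\
d_-Q&=\Gamma^{-1}\bigl\{\Lambda\beta'P/U
 +[\Lambda\beta'-(1-\Lambda)\chi P+(1+\Lambda)\chi UQ]\,Q\bigr\}.\label{Q}
\end{align}
Differentiating (\ref{data}) along the wall, where $\lambda_\pm=\Gamma^{\pm1}$, we
find
\begin{equation}\label{wall}
\frac PU=\frac{(\Gamma+\Gamma^{-1})\beta'-2f'}{\Gamma-1}-\frac Q\Gamma,\qquad
-Chb\le2f'\le4\beta' .
\end{equation}
Suppose that the solution exists up to some time and satisfies
\begin{equation}\label{boot}
|P|\le3b,\qquad U|Q|\le b .
\end{equation}
This is true for small $\tau$. We shall improve both inequalities.

\vskip4pt\noindent{\sl 3.}~{\it The backward wave.}
Under (\ref{boot}) the coefficient of $Q$ in (\ref{Q}) is $O(\alpha^{-2}b)$, and
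its integral is $O(\alpha^{-2}h)$. Hence
$|Q|\le C\int\beta'|P|(U\Gamma)^{-1}d\tau$ along $C_-$. Only the wall zone
contributes to this integral. By (\ref{key}) and (\ref{Ub}),
\begin{equation}\label{Qb}
|Q|\le\frac{Cb\,\beta(\tau)}{\alpha^2+x/T},\qquad
U|Q|\le Chb\,\frac{1+hx/T}{\alpha^2+x/T}\le Ch\delta\,b .
\end{equation}

\vskip4pt\noindent{\sl 4.}~{\it Upper bound for $P$.}
By (\ref{wall}) and (\ref{Qb}), every $C_+$ starts with $P\le(1+C\delta)b$. At
$P=2b$ the expression in braces in (\ref{P}) does not exceed
$-b^2+Ch\delta b^2<0$. Hence $P\le2b$.

\vskip4pt\noindent{\sl 5.}~{\it Lower bound for $P$.}
Let $T_2\in[T_1,T]$ be the last moment at which $\beta'\ge\alpha^{-2}b$. On the
wall, (\ref{wall}) and (\ref{Qb}) give
\[
P/U\ge\beta'/2-C\alpha^{-4}b\,\beta .
\]
For $\tau\le T_1$ we have $b\beta\le h\beta'$, since $\beta'$ is nondecreasing.
For $T_1\le\tau\le T_2$ we have $b\beta\le h\alpha^2\beta'$. So $P\ge0$ on the
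wall for all $\tau\le T_2$.

Let ${\cal D}'$ be the part of the domain covered by those $C_+$ which start at
$\tau=0$, or on the wall at $\tau\le T_2$. Since $\lambda_-<\lambda_+$, it
contains both backward characteristics of each of its points. In ${\cal D}'$ we
regard (\ref{P}), (\ref{Q}) as a linear system for $P,Q$ with bounded
coefficients. We take the off-diagonal coefficients to be $\Gamma\Lambda\beta'U$
and $\Lambda\beta'/(\Gamma U)$, which are nonnegative. The initial and boundary
values are nonnegative too. Successive approximations for the integral equations
along $C_\pm$ preserve these signs. Hence $P\ge0$ and $Q\ge0$ in ${\cal D}'$.

The remaining $C_+$ leave the wall after $T_2$, so $\beta'\le\alpha^{-2}b$ on
them. By (\ref{main}), on these curves $U=1+O(h)$ and $\Gamma\le C\alpha^2$. By
(\ref{Qb}), $U|Q|\le C\alpha^{-2}b$ on them. For $Y=1+\alpha^2|P|/b$,
Eq.~(\ref{wall}) gives $Y\le C$ at the start, and Eq.~(\ref{P}) gives
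$|d_+Y|\le CbY^2$. Since $bT=h$ is small, $Y$ at most doubles. Hence
$|P|\le C\alpha^{-2}b$.

\vskip4pt
We have obtained $|P|\le2b$ and $U|Q|\le b/2$. By continuity these bounds hold as
long as the solution exists, and (\ref{R}) then bounds the $\tau$-derivatives. The
solution therefore extends to all of ${\cal D}_Z$, for every $Z$. Integrating
(\ref{main}) and $2\,dx=(\lambda_+-1)d\tau$ along $C_+$, we arrive at the main
result.

\begin{st}
In a compression phase the RMHD problem has a unique $C^1$ solution in the whole
strip $0\le\tau\le T$, $0\le x<\infty$. For $\zeta\ge\zeta_*(\tau)$ it is exactly
the stationary solution. The GMSW surface $\tau=\tau_*$ is only the asymptote of
the boundary of this zone. In the wall zone, $U$ and the moment $\tau_0$ at which
$C_+$ left the wall satisfy
\begin{gather}
2\alpha^2[\beta(\tau)-\beta(\tau_0)]=(1+O(\delta))(U_0^{-\nu}-U^{-\nu}),\qquad
U_0=1+O(h),\label{q1}\\
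x=(1+O(\delta))\frac{\alpha^2}{\nu}\int_{\tau_0}^{\tau}
\bigl\{U^{-\nu}+2\alpha^2[\beta(\tau)-\beta(\tau')]\bigr\}^{-1-1/\nu}d\tau' .
\label{q2}
\end{gather}
\end{st}

Behind the front the limit $x\to\infty$ can be found exactly. All points with
$\tau_*\le\tau\le T$ lie in the wall zone. By (\ref{key}), $U\to\infty$ and
$\Gamma\to\infty$ uniformly in these $\tau$. In particular
$y-R\to I=\int_0^\infty(1-c)dy$.

Write $r_-=\int\Gamma^{-1}\beta'd\tau'$ along $C_-$. By item 1 this whole
characteristic goes to infinity together with $x$. For each $\tau'<\tau_*$ the
integrand eventually takes its stationary value, and for each $\tau'>\tau_*$ it
tends to zero. By dominated convergence and (\ref{stat}),
$r_-\to I-\beta(\tau_*)$ uniformly on $[\tau_*,T]$. Therefore
\[
e^{2(y-R-r_-)}\to e^{2\beta(\tau_*)}=1+\alpha^{-2}.
\]

Next take $\tau>\tau_*$ and $0<\sigma<\tau-\tau_*$, and consider the curve $C_+$
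through $(\tau,x)$. On its part with $\tau'\le\tau-\sigma$, Eq.~(\ref{main}) gives
$U^{-\nu}\ge\alpha^2[\beta(\tau)-\beta(\tau-\sigma)]>0$. So the length of this
part in $\zeta$ stays bounded as $x\to\infty$. On the remainder, apart from a
piece of bounded length, $\beta'/\chi$ is as close as we please to its value at
the end point, provided $\sigma$ is small. The first relation (\ref{main}) then
gives $\chi U/\zeta\to\beta'(\tau)$. Substituting into (\ref{phys}), we obtain:

\begin{st}
For $\tau_*<\tau\le T$ and $x\to\infty$, with no error terms in $\delta$,
\begin{equation}\label{far}
e^{2\eta}=2x\beta'+o(x),\qquad
\frac{H^2}{H_0^2}=\Bigl(1+\frac1{\alpha^2}\Bigr)\frac{2x\beta'}{L^2}+o(x).
\end{equation}
For $\tau<\tau_*$ the solution does not depend on $x$ beyond a finite distance.
\end{st}

\section{Bremsstrahlung response of the plasma}

Let us take $\beta=\beta_0(1-\cos s)$, $s=\omega\tau$, $0\le s\le\pi$, so that
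$h=\pi\beta_0$. To the two GMSW parameters of \cite{IA} we add the dimensionless
distance $X$:
\begin{equation}\label{par}
\xi=\frac{H_0}{2\beta_0\omega},\qquad \Upsilon=2\alpha^2\beta_0,\qquad
X=2\beta_0\omega x .
\end{equation}

Consider a point $(s,X)$ of the wall zone. Let $s'=s-\sigma$ be the phase along
the curve $C_+$ which ends there. By (\ref{main}),
$U-U_0=\int(1+O(\delta))\sin s'\,dX$, and on this curve
\[
U^{-\nu}\ge\tfrac12\Upsilon(\cos s'-\cos s)\ge\Upsilon\sigma^2/\pi^2,\qquad
dX=\beta_0(\lambda_+-1)ds'\le C\Upsilon(\Upsilon\sigma^2)^{-1-1/\nu}ds' .
\]
Hence, for any $\sigma_1>0$,
\[
\int|\sin s-\sin s'|\,dX\le\int\sigma\,dX\le
\sigma_1X+C\Upsilon^{-1/\nu}\sigma_1^{-2/\nu}.
\]
Choosing $\sigma_1=(\Upsilon X^\nu)^{-1/(2+\nu)}$, we obtain in the whole wall
zone
\begin{equation}\label{pulse}
U=1+X\Bigl[\sin s+O\bigl(\delta+(\Upsilon X^\nu)^{-1/(2+\nu)}\bigr)\Bigr]
+O(\beta_0).
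\end{equation}

By (\ref{eps}), (\ref{phys}) and (\ref{Gam}), the observed values are expressed
through $U$ as follows. Here $\simeq$ means equality up to a factor
$1+O(\delta)$.

\vskip4pt\noindent{\sl 1.}~Field energy, plasma energy and particle density:
\[
H^2\simeq H_0^2U,\qquad \varepsilon\simeq\varepsilon_0U^{(1+k_\perp)/2},\qquad
n\simeq n_0U^{1/2}.
\]
\noindent{\sl 2.}~Velocity of the plasma:
\[
\tanh\eta=\frac{U-1}{U+1}+O(\beta_0).
\]
\noindent{\sl 3.}~Total bremsstrahlung intensity. As in \cite{IA}, it is
proportional to $H^2n{\cal E}^2\cosh\eta$, where the particle energy is
${\cal E}\propto\varepsilon/n$. Hence
\begin{equation}\label{W}
W\simeq\tfrac12W_0\,U^{1+k_\perp}(1+U).
\end{equation}
\noindent{\sl 4.}~Characteristic frequency of the spectrum, proportional to
$H{\cal E}^2$:
\[
\omega_c\simeq\omega_c^0\,U^{1/2+k_\perp}.
\]
\noindent{\sl 5.}~Energy flux of the plasma and the field:
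\begin{equation}\label{S}
S=({\sf e}+\Pi)\sinh\eta\cosh\eta
=\frac{H^2(1+\theta)}{16\pi}\bigl(e^{2\eta}-e^{-2\eta}\bigr).
\end{equation}

Let us find the height and the width of the pulse for $\Upsilon\ge4$ and $X\gg1$.
Put
\[
\kappa=\delta+X^{-1}+(\Upsilon X^\nu)^{-1/(2+\nu)} .
\]
In the wall zone $U=X[\sin s+O(\kappa)]$. In the stationary zone $\Delta>0$, which
implies $\Upsilon(1-\cos s)<1$ and $\cos s>3/4$. There (\ref{Ub}), applied on
$[0,\tau]$, gives $U\le X[\sqrt7/4+O(\kappa)]$. Since
$\sqrt7/4<2^{-1/(2+k_\perp)}$, the stationary zone lies below half of the maximum
of $W$. Thus (\ref{W}) yields
\begin{equation}\label{width}
W_{max}=\tfrac12W_0X^{2+k_\perp}(1+O(\kappa)),\qquad
\frac{\delta\tau}{T_g}=\frac1\pi\arccos2^{-1/(2+k_\perp)}+O(\kappa),
\end{equation}
where $\delta\tau$ is the full width at half maximum and $T_g=2\pi/\omega$. The
width falls from $T_g/4$ at $k_\perp=0$ to $0.226\,T_g$ at $k_\perp=1/2$. This is
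about twice the value $T_g/8$ of \cite{IA}. The reason is that no reversal occurs
at $s=\pi/2$, and the pulse has a descending half as well.

Let us now see what follows the pulse. We continue the same wave to $s=2\pi$ and
suppose that
\[
\sigma=K(\beta_0^{1/2}+\Upsilon^{-1/2})\le1/4,
\]
where $K$ is a large absolute constant. Put $s=3\pi/2+\varphi$ and
$z=\beta_0\omega\zeta$. Assume that a $C^1$ solution exists for
$\varphi\le2\sigma$, $z\le2$. The relations (\ref{main}) hold for either sign of
$\beta'$, and now read
\[
dz=-\frac{\chi\,dU}{\cos\varphi},\qquad
d(U^{-\nu})=(1+O(\delta))\Upsilon\cos\varphi\,d\varphi .
\]

Let $C^{(1)}$ and $C^{(2)}$ be the curves $C_+$ which leave the wall at
$\varphi=0$ and $\varphi=\sigma$. Both start with $z=O(\beta_0)$ and
$U=1+O(\beta_0)$. Since $1/\nu\ge2$, on each of them $U\le C(\Upsilon\sigma)^{-2}$
once the phase has advanced by $\sigma/2$. Hence at $\varphi=2\sigma$
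\[
z^{(1)}\le\frac1{\cos(\sigma/2)}+C\beta_0+\frac C{(\Upsilon\sigma)^2},\qquad
z^{(2)}\ge\frac1{\cos\sigma}-C\beta_0-\frac C{(\Upsilon\sigma)^2}.
\]
The first bound keeps $C^{(1)}$ inside the domain. The curve $C^{(2)}$ starts
behind $C^{(1)}$ and cannot cross it in a $C^1$ solution, so it stays inside too,
and $z^{(2)}<z^{(1)}$.

On the other hand, $1/\cos\sigma-1/\cos(\sigma/2)\ge\sigma^2/4$, while the error
terms do not exceed $C\sigma^2/K^2$. For large $K$ this gives $z^{(2)}>z^{(1)}$,
which is a contradiction. Together with Statements 1 and 2 we obtain:

\begin{st}
If $\sigma\le1/4$, the solution in the region $\beta_0\omega\zeta\le2$ ceases to
be of class $C^1$ at a phase $\pi<s\le3\pi/2+2\sigma$. The fields remain bounded
and their derivatives become infinite.
\end{st}

Thus a true shock does form, but only in the rarefaction half-period. This is
where the lowest approximation of \cite{IC} gives $H^2<0$, and where free fast
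waves break in \cite{Bel}.

\section{Back influence of the plasma on the wave}

The energy flux of the PGW is $S_g=\beta'^2/4\pi$. Behind the front, (\ref{far})
and (\ref{S}) give, for $\beta'>0$ and $x\to\infty$,
\begin{equation}\label{ratio}
S/S_g=(1+\alpha^{-2})\,\frac{H_0^2x^2}{L^2}\,(1+o(1)).
\end{equation}
At any distance, (\ref{Ub}) and (\ref{S}) give
\[
S/\max S_g\le(1+C\delta)\,\xi^2X(X+2)+C\xi^2\beta_0,\qquad \xi X=H_0x .
\]
So in the range $\xi<1$ considered in \cite{IA}, the plasma carries a small part
of the flux whenever $H_0x\ll1$. In that case it is consistent to regard the
metric as given, and for $\xi\ll1$ the limit (\ref{far}) describes the range
$1\ll X\ll1/\xi$. For a field of $10^{12}$~G and $x=10$~km one has
$H_0x\approx3\cdot10^{-7}$.

It remains to see where the plateau (\ref{plateau}) belongs. We drop the error
terms in (\ref{main}) and add the linearized Einstein equation
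$(\partial_t^2-\partial_x^2)\beta=-(H^2-H_0^2)$. With
$A=\partial_\tau\beta/(\beta_0\omega)$ this gives, for $0<s<\pi$,
\begin{equation}\label{KBB}
\partial_XU-\Upsilon^{-1}\partial_s(U^{-\nu})=A,\qquad
\partial_XA=-\xi^2(U-1),
\end{equation}
with $U=1$, $A=\sin s$ at $X=0$ and $U=1$ at $s=0$. For $\nu=1/2$ this is the
system of \cite{KBB}. It is an approximation: it omits the background curvature,
which matters at $H_0x\sim1$, and the heating in shocks. We solve it as it stands,
allowing discontinuities.

We use Kruzhkov's theory \cite{Kr}. A scalar conservation law with a Lipschitz
flux, bounded data and a given bounded source has a unique entropy solution, which
is monotone in the data and in the source. For equal data, the $L^1$ distance
between two solutions is at most the $X$-integral of the $L^1$ distance between
their sources.\footnote{Sources which are only bounded and integrable are included
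by approximation, using this same inequality.}

Let us extend $A$ by zero outside $0<s<\pi$. The flux $-U^{-\nu}/\Upsilon$ is
increasing, so $U=1$ for $s<0$. Fix $X_1$, put $M=\cosh\xi X_1$, and suppose that
$|A|\le\cosh\xi X$ for $X\le X_1$. Comparison with functions of $X$ alone gives
$|U-1|\le\xi^{-1}\sinh\xi X$. Comparison with the steady solution for the source
$-M$ on $(0,\pi)$ gives $U\ge(1+\pi\Upsilon M)^{-1/\nu}$. Hence the flux may be
made Lipschitz below this value without changing the solution.

The map $A\mapsto\sin s-\xi^2\int_0^X(U-1)dX$ preserves the bound
$|A|\le\cosh\xi X$. It is of Volterra type and is Lipschitz in $L^1(0,\pi)$, so it
has a unique fixed point.

Now let $\xi X\le\pi$, and consider the vacuum oscillation \cite{G}
\[
U_1=1+\xi^{-1}\sin s\,\sin\xi X\ge1,\qquad A_1=\sin s\,\cos\xi X .
\]
It satisfies (\ref{KBB}) with the additional source
$-\Upsilon^{-1}\partial_s(U_1^{-\nu})$, whose $L^1$ norm is at most $2/\Upsilon$.
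Therefore
\[
\|U-U_1\|\le\int_0^X\Bigl(\|A-A_1\|+\frac2\Upsilon\Bigr)dX,\qquad
\|A-A_1\|\le\xi^2\int_0^X\|U-U_1\|\,dX,
\]
where the norms are those of $L^1(0,\pi)$. Gronwall's inequality gives:

\begin{st}
The system (\ref{KBB}) has, for all $X$, a unique entropy solution which is
bounded and has $U$ bounded away from zero on finite intervals of $X$. For
$H_0x\le\pi$,
\[
\|U-U_1\|\le\frac{2\sinh H_0x}{\xi\Upsilon},\qquad
\|A-A_1\|\le\frac{2(\cosh H_0x-1)}{\Upsilon}.
\]
\end{st}

For $H_0x\le\pi/2$ the relative error is $O(1/\Upsilon)$, uniformly in $\xi$. For
$\xi\ll1$ and $\Upsilon\gg1$ the plateau (\ref{plateau}) and the nearly complete
absorption found in \cite{IA} are thus the state reached at the distance
$x=\pi/(2H_0)$. This distance is of the order of the curvature radius produced by
the magnetic field itself. At $H_0x\ll1$ the plateau overestimates $H^2-H_0^2$ by
a factor of about $1/(H_0x)$.

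\section{Conclusion}

The results were obtained for ideal RMHD with a homogeneous initial field and
without radiation losses. The coupled Einstein--RMHD equations were not solved,
and the flow after the shock of Statement 4 was not constructed. Within these
limits the response obeys the following rules.

\vskip4pt\noindent{\sl 1.}~The compression half-period contains neither a
singularity nor a shock at any finite distance, whatever the value of $\Upsilon$.
No back influence is needed for this. The GMSW surface marks the front behind
which the response grows with distance.

\noindent{\sl 2.}~The height of the response is set by $X=2\beta_0\omega x$. By
(\ref{Hb}) and (\ref{W}), doubling the intensity requires
$x\gtrsim1/(\beta_0\omega)$, so the conditions $\xi<1$, $\Upsilon>1$ of \cite{IA}
are not sufficient.

\noindent{\sl 3.}~For $\Upsilon\ge4$ and $X\gg1$ the intensity reaches
$\frac12W_0X^{2+k_\perp}$, and the pulse lasts from $0.226$ to $0.25$ of the
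period. The characteristic frequency rises by the factor $X^{1/2+k_\perp}$.

\noindent{\sl 4.}~Behind the front the plasma and the field carry the fraction
(\ref{ratio}) of the PGW energy flux. It is small for any region much smaller than
$1/H_0$.

\noindent{\sl 5.}~For $\Upsilon\gg1$ a true shock forms in the rarefaction
half-period, no later than the phase $3\pi/2+O(\beta_0^{1/2}+\Upsilon^{-1/2})$.

\begin{thebibliography}{99}
\bibitem{I95} Yu.G. Ignat'ev, Magnetohydrodynamic equations in a gravitational
field and excitation of magnetohydrodynamic shock waves by a gravitational wave,
arXiv:1101.0863.
\bibitem{IG} Yu.G. Ignatyev, D.N. Gorokhov, Gravimagnetic shock waves in the
anisotropic plasma, arXiv:1101.0374.
\bibitem{AI} A.A. Agathonov, Yu.G. Ignatyev, Exact solution of the relativistic
magnetohydrodynamic equations in the background of a plane gravitational wave with
combined polarization, arXiv:1101.1654.
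\bibitem{I97} Yu.G. Ignat'ev, Phys. Lett. A {\bf 230}, 171 (1997); see also
arXiv:1101.1641.
\bibitem{IA} Yu.G. Ignatyev, A.A. Agathonov, Bremsstrahlung response of
homogeneous magnetoactive plasma on a gravitational wave, arXiv:1101.1047.
\bibitem{BMS} G. Brodin, M. Marklund, M. Servin, Phys. Rev. D {\bf 63}, 124003
(2001).
\bibitem{G} M.E. Gertsenshtein, Sov. Phys. JETP {\bf 14}, 84 (1962);
Ya.B. Zel'dovich, Sov. Phys. JETP {\bf 38}, 652 (1974).
\bibitem{IC} Yu.G. Ignatyev, E.G. Chepkunova, The moving semibounded magnetoactive
plasma in field of a flat gravitational wave, arXiv:1101.0873.
\bibitem{KBB} A. K\"allberg, G. Brodin, M. Bradley, Phys. Rev. D {\bf 70}, 044014
(2004).
\bibitem{FB} M. Forsberg, G. Brodin, Harmonic generation of gravitational wave
induced Alfv\'en waves, arXiv:0711.4025.
\bibitem{Bel} A.M. Beloborodov, Monster radiative shocks in the perturbed
magnetospheres of neutron stars, Astrophys. J. {\bf 959}, 34 (2023).
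\bibitem{LY} Li Ta-tsien, Yu Wen-ci, {\it Boundary Value Problems for Quasilinear
Hyperbolic Systems}, Duke University Mathematics Series V (1985).
\bibitem{Lax} P.D. Lax, J. Math. Phys. {\bf 5}, 611 (1964).
\bibitem{Kr} S.N. Kruzhkov, Math. USSR Sbornik {\bf 10}, 217 (1970).
\end{thebibliography}
\end{document}
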